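\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cyl}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rev}{rev}

\title{Optimal Anticodes in the Ulam Metric}
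\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diametric problem for permutations under the Ulam metric. Devlin and Douhovnikoff conjectured that a subset of $S_n$ of diameter at most $k$ has at most $n!/(n-k)!$ elements, and proved this up to a factor of $2^{k+O(k^{2/3})}$. We prove the conjecture whenever $n-k$ exceeds an absolute constant, and show that the only optimal sets are obtained by fixing the relative order of $n-k$ symbols. Equivalently, for all sufficiently large $\ell$ and every $n\ge\ell$, a family in which any two permutations have a common subsequence of length $\ell$ occupies at most a $1/\ell!$ fraction of $S_n$. In particular, the conjectured bound holds up to an absolute constant factor for all $n$ and $k$.

The proof repeatedly localizes the family around two far-apart words. It is made uniform in $n$ by a mixing theorem for product spaces, which combines monotone expanders with the level-$d$ inequality for global functions.
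\end{abstract}

\section{Introduction}

\subsection{Overview and related work}

An anticode is a set of bounded diameter in a metric space, and the diametric problem asks for the largest one. Kleitman~\cite{Kle} solved it for the binary Hamming space, and Ahlswede and Khachatrian~\cite{AK} for all alphabets. For permutations under the Hamming metric, it was solved for a fixed number of agreements and large $n$ by Ellis, Friedgut and Pilpel~\cite{EFP}. After work of Kupavskii and Zakharov~\cite{KZ} and Kupavskii~\cite{Kup}, among others, Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} solved it for all diameters and large $n$. Diametric theorems also have a role in sequence reconstruction, since a set of reads larger than every anticode must contain two distant reads. Yu, Sun, Xu, Ge and Schwartz~\cite{YSXGS} proved such a theorem for the burst metric and used it in this way to bound list sizes.

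This paper concerns the Ulam metric. The Ulam distance between $\sigma,\tau\in S_n$ is $n-\lcs(\sigma,\tau)$, where $\lcs$ is the length of a longest common subsequence. It is the analogue of edit distance for permutations, and it models translocation errors in flash memories~\cite{FSM}. Let $f_k(n)$ be the maximum size of a subset of $S_n$ of Ulam diameter at most $k$. The permutations in which $n-k$ given symbols appear in a given order form such a set, which we call a \emph{cylinder}. It has $n!/(n-k)!$ elements.

\begin{conjecture}[Devlin and Douhovnikoff~\cite{DD}]\label{conj}
For all $0\le k\le n$ we have $f_k(n)=n!/(n-k)!$. If $k<n-2$, then only cylinders attain this size.
\end{conjecture}

Devlin and Douhovnikoff verified the formula for $k\in\{0,1,n-2,n-1,n\}$. By estimating the intersection of two balls, they also proved
\begin{equation}\label{eq:DD}
f_k(n)\le 2^{k+O(k^{2/3})}\frac{n!}{(n-k)!},
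\end{equation}
and they showed that the factor $2^k$ is essentially unavoidable in that estimate. To our knowledge, \eqref{eq:DD} is the best previous general bound, and the formula was not known for all large $n$ for any fixed $k\ge2$.

\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main}, gives an absolute constant $\ell_0$ such that
\[
f_k(n)=\frac{n!}{(n-k)!}\qquad\text{whenever } n-k\ge\ell_0,
\]
and such that cylinders are the only optimal anticodes in this range. No other relation between $n$ and $k$ is assumed. The theorem therefore covers fixed $k$ and large $n$, as well as $k$ proportional to $n$. It also covers the regime in which $n-k$ is a large constant and $n\to\infty$, where the diameter far exceeds the distance between two random permutations.

For each $n$, this proves Conjecture~\ref{conj} for all but at most $\ell_0$ values of $k$. It also replaces the exponential factor in~\eqref{eq:DD} by an absolute constant, for all $n$ and $k$ (Corollary~\ref{cor:const}). We do not determine $f_k(n)$ exactly when $3\le n-k<\ell_0$, and our value of $\ell_0$ is very large.

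\subsection{Techniques}

Write $\ell=n-k$. Our starting point is the localization argument that~\cite{YSXGS} uses for both its diametric theorem and its list-size bound. One fixes two far-apart elements and classifies every other element by its content on the window where these two differ. Outside the window, only a smaller ball remains to be counted. In the Ulam metric, a single application of this idea is essentially the two-ball count of~\cite{DD}, and it loses a factor exponential in the size of the window.

We apply it instead to \emph{kernels}, which are words in whose cylinders the family is dense and well spread. Suppose that most of the family is covered by kernels of length at most $\ell+2j$. Localizing around the two most distant ones loses only $e^{O(j)}$, and this is good enough to produce a cover by kernels of length at most $\ell+j$. After repeated halving the window is bounded, and the family is seen to lie close to a single cylinder. Alternating between a spread cover and a density increment follows Kupavskii's iterative form~\cite{Kup} of the spread approximation method~\cite{KZ}.

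The main difficulty is to show that any two kernels have a long common subsequence. Two random permutations have one of length about $2\sqrt n$, which may dwarf $\ell$, so a random choice of the remaining symbols cannot work. We encode permutations as vectors and couple their coordinates along a monotone expander of Bourgain and Yehudayoff~\cite{BY}, with the order reversed. Coupled vectors have only short common subsequences, however large $n$ is. To find coupled pairs we use the level-$d$ inequality of Keller, Lifshitz and Marcus~\cite{KLM} and the tensorization method of Maurey~\cite{Mau}. The combination of a spectral bound with global hypercontractivity goes back to Keevash, Lifshitz, Long and Minzer~\cite{KLLM}. The final step passes from an approximate to an exact result by an expansion inequality, in the spirit of Ellis, Keller and Lifshitz~\cite{EKL}.

\subsection{Paper organization}

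Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:mix} proves the mixing theorem and an expansion inequality. Section~\ref{sec:ker} shows that kernels intersect, and Section~\ref{sec:struct} finds the approximate structure of large anticodes. Section~\ref{sec:exact} proves the main theorem, and Section~\ref{sec:con} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Logarithms are natural, and $\mu$ is the uniform probability measure on the finite space at hand. A \emph{word} is a sequence of distinct symbols from $[n]$, so that $S_n$ is the set of words of length $n$. In expressions such as $w\cap w'$, a word stands for its set of symbols. We write $v\preceq w$ if $v$ is a subsequence of $w$, and $w|_Z$ for the subsequence of $w$ formed by the symbols of $Z$. The \emph{cylinder} of $w$, and the \emph{density} of $\cA\subseteq S_n$ in it, are
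\[
\cyl w=\{\sigma\in S_n: w\preceq\sigma\},\qquad \delta_w(\cA)=\frac{|\cA\cap\cyl w|}{|\cyl w|}.
\]
Note that $\mu(\cyl w)=1/|w|!$. A family $\cF\subseteq S_n$ is \emph{$\ell$-intersecting} if $\lcs(\sigma,\tau)\ge\ell$ for all $\sigma,\tau\in\cF$, that is, if its diameter is at most $n-\ell$.

An injective vector $x\in[N]^n$ \emph{induces} the permutation that lists the symbols $a\in[n]$ in increasing order of $x_a$. Every permutation is induced by the same number of vectors, and the non-injective vectors have measure $O(n^2/N)$. Given vectors $x,y$ and a set $R$ of coordinates common to both, let $\ch_R(x,y)$ be the largest $h$ for which some $a_1,\dots,a_h\in R$ satisfy
\[
x_{a_1}<\dots<x_{a_h}\quad\text{and}\quad y_{a_1}<\dots<y_{a_h}.
\]
We omit $R$ when it consists of all coordinates. This quantity is subadditive in $R$. If $x,y$ induce $\sigma,\tau$, it equals $\lcs(\sigma|_R,\tau|_R)$.

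A non-empty set $P\subseteq[N]^I$ is \emph{$\gamma$-global} if fixing any $s$ coordinates to any values leaves a set of density at most $\gamma^s\mu(P)$ in the remaining coordinates. We use two simple facts.
\begin{enumerate}[(G1)]
\item From any set of density $\alpha>0$ we can obtain an $e$-global set of density at least $\alpha$ by fixing at most $\log(1/\alpha)$ coordinates. To see this, choose a restriction that maximizes $e^{-s}$ times the density, where $s$ is the number of fixed coordinates.
\item A subset containing at least half of an $e$-global set is $6$-global. So is every set of density at least $1/4$.
\end{enumerate}

A vector $z\in[N]^p$ is \emph{$d$-regular} if, for every $t\in[N]$, the number of its entries that are at most $t$ differs from $pt/N$ by at most $p/(10d)$. The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas} gives
\begin{equation}\label{eq:DKW}
\mu\bigl(\{z\in[N]^p: z\text{ is not $d$-regular}\}\bigr)\le 2\exp\bigl(-p/(50d^2)\bigr).
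\end{equation}

\subsection{Tools from graph theory and analysis}

A subset of $[N]^2$ is an \emph{increasing matching} if it is the graph of a strictly increasing partial function. \emph{Decreasing matchings} are defined in the same way.

\begin{theorem}[\cite{BY}; see also {\cite[Theorem 1]{DSW}}]\label{thm:BY}
There are constants $c>0$ and $\Delta$ such that, for infinitely many $N$, some union $\Gamma\subseteq[N]^2$ of $\Delta$ increasing matchings satisfies $|\Gamma(S)|\ge(1+c)|S|$ for all $S\subseteq[N]$ with $|S|\le N/2$. Here $\Gamma(S)=\{y:(x,y)\in\Gamma\text{ for some }x\in S\}$.
\end{theorem}

Every $f:[N]^I\to\mathbb R$ has an orthogonal decomposition $f=\sum_{S\subseteq I}f_S$, in which $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them. Put $f^{=m}=\sum_{|S|=m}f_S$. All norms are $L^2(\mu)$ norms. The next theorem is the level-$d$ inequality, specialized to the uniform measure.

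\begin{theorem}[\cite{KLM}]\label{thm:KLM}
There is an absolute constant $C$ with the following property. If $\gamma>1$ and $f$ is the indicator of a $\gamma$-global set of density $\alpha$, then for all integers $1\le m\le\frac14\log(1/\alpha)$,
\[
\|f^{=m}\|^2\le\alpha^2\left(\frac{C\gamma^2\log(1/\alpha)}{m}\right)^m.
\]
\end{theorem}

\begin{cor}\label{cor:KLM}
There is an absolute constant $K\ge1$ with the following property. Let $f$ be the indicator of a $6$-global set of density $\alpha\ge e^{-D}$, where $D\ge1$. Then for $0<\rho\le1/K$,
\[
\sum_{S\ne\emptyset}\rho^{|S|}\|f_S\|^2\le\alpha^2\bigl(e^{K\rho D}-1\bigr).
\]
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:KLM}]
Take $K=36C+e^4$ and $m_0=\lfloor\frac14\log(1/\alpha)\rfloor+1$. By Theorem~\ref{thm:KLM} and $m^m\ge m!$, the levels below $m_0$ contribute at most $\alpha^2(e^{36C\rho D}-1)$. The other levels contribute at most $\rho^{m_0}\alpha\le\alpha^2(e^4\rho)^{m_0}\le\alpha^2e^4\rho$.
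\end{proof}

\subsection{Ranks in the Ulam metric}

For $Z\subseteq[n]$ and $a\notin Z$, the \emph{rank} $\rk_Z(\sigma,a)$ is the number of symbols of $Z$ that precede $a$ in $\sigma$.

\begin{lemma}\label{lem:rank}
If $|\rk_Z(\sigma,a)-\rk_Z(\tau,a)|\ge L$ for all $a\notin Z$, then
\[
\lcs(\sigma,\tau)\le\max\bigl\{\lcs(\sigma|_Z,\tau|_Z),\ |Z|-L+\lcs(\sigma|_{[n]\setminus Z},\tau|_{[n]\setminus Z})\bigr\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Suppose that a common subsequence contains a symbol $a\notin Z$ whose two ranks are $p\le p'$. It then has at most $p$ symbols of $Z$ before $a$, and at most $|Z|-p'$ after $a$.
\end{proof}

\section{Mixing Along Decreasing Matchings}\label{sec:mix}

In this section we show that any two dense global sets contain a pair of vectors for which $\ch$ is small. None of the bounds depends on the number of coordinates. We begin with the coupling of a single coordinate.

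\begin{lemma}\label{lem:matrix}
For every $\lambda\in(0,1/4]$ there is an integer $d_0$, with $1/\lambda\le d_0\le\lambda^{-O(1)}$, such that for infinitely many multiples $N$ of $4$ some doubly stochastic $N\times N$ matrix $T$ has the following properties.
\begin{enumerate}[(i)]
\item $\|Tg\|\le\lambda\|g\|$ for every $g$ of mean zero.
\item The support of $T$ is covered by $d_0$ decreasing matchings.
\item If $T(x,y)>0$, then $|x-y|\ge N/d_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Take $\Gamma\subseteq[N_0]^2$ from Theorem~\ref{thm:BY} and regard it as an undirected graph on $[N_0]$, ignoring loops. Its degrees are at most $2\Delta$, and at least $c|S|$ edges leave every set $S$ with $|S|\le N_0/2$. Let $T_0$ be the random walk that crosses each incident edge with probability $1/(4\Delta)$ and otherwise stays put. It is symmetric and positive semidefinite. By Cheeger's inequality, its norm on mean-zero functions is at most a constant smaller than $1$. Its support is covered by $2\Delta+1$ increasing matchings.

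Hence, for some $p=O(\log(1/\lambda))$, the matrix $T_0^p$ satisfies (i), and its support is covered by $(2\Delta+1)^p$ increasing matchings. Reverse the order of its columns to obtain $T_1$.

Let $M=O(1/\lambda)$ be a multiple of $4$ with $M\ge3+3/\lambda$. Define an $M\times M$ matrix by $T_2(a,b)=0$ if $b-a\in\{-1,0,1\}$ modulo $M$, and $T_2(a,b)=1/(M-3)$ otherwise. This circulant matrix has norm at most $3/(M-3)\le\lambda$ on mean-zero functions. View $[MN_0]$ as $M$ consecutive intervals of length $N_0$. Then $T=T_2\otimes T_1$ satisfies (i)--(iii), with $N=MN_0$ and $d_0=M^2(2\Delta+1)^p$.
\end{proof}

For $x,y\in[N]^R$, let $\miss(x,y)$ be the number of coordinates $a$ with $T(x_a,y_a)=0$.

\begin{lemma}\label{lem:conc}
Let $T$ be as in Lemma~\ref{lem:matrix}. Any two non-empty sets $P,Q\subseteq[N]^R$ contain vectors $x\in P$ and $y\in Q$ with
\[
\miss(x,y)\le2\log\frac1{\mu(P)\mu(Q)}.
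\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
We prove that if $f,g\ge0$ satisfy $f(x)g(y)\le e^{\miss(x,y)/2}$ for all $x,y$, then $\E f\cdot\E g\le1$. The lemma follows by taking $f=e^{s/2}1_P$ and $g=1_Q$, where $s$ is the minimum of $\miss$ on $P\times Q$.

First let $|R|=1$. We may scale so that $\max f=1$, and then $g\le e^{1/2}$. The hypothesis is preserved when we replace $g$ by $\max\{g,1\}$, and then $f$ by $\max\{f,e^{-1/2}\}$. Now $\varphi=\log f$ takes values in $[-\frac12,0]$, and $\psi=\log g$ takes values in $[0,\frac12]$.

Choose $(x,y)$ with probability $T(x,y)/N$, so that both marginals are uniform. The random variable $W=-\varphi(x)-\psi(y)$ lies in $[0,\frac12]$. By property (i),
\[
(1-\lambda)(\Var\varphi+\Var\psi)\le\Var W\le\E W^2\le\tfrac12\E W,
\]
and hence $\Var\varphi+\Var\psi\le\E W$. Since $e^t\le1+t+t^2$ for $|t|\le1$, we get
\[
\E f\cdot\E g\le\exp(\E\varphi+\Var\varphi+\E\psi+\Var\psi)\le1.
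\]

For larger $R$, let $\bar f(p)$ and $\bar g(q)$ be the averages of $f$ and $g$ when the last coordinate is fixed to $p$ and $q$, respectively. By induction, $\bar f(p)\bar g(q)\le e^{\miss(p,q)/2}$. The one-dimensional case completes the proof.
\end{proof}

\begin{theorem}\label{thm:mix}
For every $\varepsilon\in(0,1/2]$ there are an integer $d=d(\varepsilon)$, with $4/\varepsilon\le d\le\varepsilon^{-O(1)}$, and an infinite set of multiples $N$ of $4$, called \emph{admissible}, for which the following holds. Let $P\subseteq[N]^I$ and $Q\subseteq[N]^{I'}$ be $6$-global sets of density at least $e^{-D}$, where $D\ge1$, and let $R=I\cap I'$.
\begin{enumerate}[(a)]
\item There are $x\in P$ and $y\in Q$ with $\ch_R(x,y)\le d+\varepsilon D$.
\item If $\varepsilon D\le1$, there are $x\in P$ and $y\in Q$ with $\ch_R(x,y)\le d$ and $|x_a-y_a|\ge N/d$ for all $a\in R$.
\end{enumerate}
\end{theorem}

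\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Apply Lemma~\ref{lem:matrix} with $\lambda=\varepsilon/(4K)$, and put $d=d_0^3$. Let $\alpha=\mu(P)$ and $\beta=\mu(Q)$. Obtain $f,g:[N]^R\to[0,1]$ from $1_P,1_Q$ by averaging over the coordinates outside $R$. Averaging only discards components of the orthogonal decomposition, so $f$ and $g$ obey the bound of Corollary~\ref{cor:KLM}. The operator $T^{\otimes R}$ and its transpose preserve the space of $S$-components, and have norm at most $\lambda^{|S|}$ on it.

For (b), the Cauchy--Schwarz inequality gives
\[
\E\bigl[f\cdot T^{\otimes R}g\bigr]\ge\alpha\beta-\sum_{S\neq\emptyset}\lambda^{|S|}\|f_S\|\,\|g_S\|\ge\alpha\beta\bigl(2-e^{K\lambda D}\bigr)>0 .
\]
Thus some $x\in P$ and $y\in Q$ satisfy $T(x_a,y_a)>0$ for all $a\in R$. A chain that is increasing in both $x$ and $y$ uses each decreasing matching at most once. Hence (b) follows from properties (ii) and (iii).

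For (a), let $P'$ and $Q'$ be the supports of $(T^{\top})^{\otimes R}f$ and $T^{\otimes R}g$. The first function has mean $\alpha$ and squared norm at most $\alpha^2e^{K\lambda^2D}$. Therefore $\mu(P')\ge e^{-K\lambda^2D}$, and the same holds for $Q'$. By Lemma~\ref{lem:conc}, there are $x'\in P'$ and $y'\in Q'$ with $\miss(x',y')\le4K\lambda^2D\le\varepsilon D$.

Choose $x\in P$ and $y\in Q$ such that $T(x_a,x'_a)>0$ and $T(y'_a,y_a)>0$ for all $a\in R$. For all but at most $\varepsilon D$ coordinates, $(x_a,y_a)$ lies in one of $d_0^3$ compositions of three decreasing matchings. Each such composition is a decreasing matching, which proves (a).
\end{proof}

We shall also need a consequence that applies to arbitrarily small sets.

\begin{cor}\label{cor:grow}
Let $\varepsilon,d$ and an admissible $N$ be as in Theorem~\ref{thm:mix}. For $G\ge2$ and $S\subseteq[N]^m$, define
\begin{align*}
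Y_1&=\bigl\{y:\text{some $x\in S$ has }\ch(x,y)\le d+\varepsilon G+6\sqrt{G+1}+4\bigr\},\\
Y_2&=\bigl\{y:\text{some $x\in S$ has }\ch(x,y)\le d+G+5\text{ and }|x_a-y_a|\ge N/d\text{ for all }a\bigr\}.
\end{align*}
Then $\mu(Y_1)\ge\frac12\min\{1,e^G\mu(S)\}$. If $\varepsilon\le1/(20G)$, the same bound holds for $Y_2$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:grow}]
Let $Y$ be the set in question. For a prefix $p\in[N]^t$, let $B(p)$ be the set of vectors that begin with $p$. Let $\phi$ be the bijection of $[N]$ that exchanges the two halves and reverses each quarter. It consists of four decreasing matchings and moves every point by at least $N/4$. We apply $\phi$ to prefixes entrywise.

\begin{claim}\label{cl:box}
If $S$ has density at least $e^{-G}$ in $B(p)$, or in $B(pq)$ for some $q\in[N]$, then $Y$ has density at least $1/2$ in $B(\phi(p))$.
\end{claim}

\begin{poc}
By (G1), after fixing the prefix $p$ and a set $J$ of at most $G+1$ further coordinates, $S$ becomes an $e$-global set $P$ of density at least $e^{-G}$. Let $x_J$ be the values fixed on $J$.

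If $Y=Y_1$, call $y\in B(\phi(p))$ \emph{good} when $\ch_J(x,y)<6\sqrt{G+1}$. With $h=\lceil6\sqrt{G+1}\rceil$, the proportion of vectors that are not good is at most $\binom{|J|}h/h!\le(e^2|J|/h^2)^h<1/4$. If $Y=Y_2$, call $y$ \emph{good} when $|x_a-y_a|\ge N/d$ for all $a\in J$. The proportion that are not good is then at most $3(G+1)/d<1/4$.

If the claim fails, the good vectors outside $Y$ form a set $Q$ of density at least $1/4$ in $B(\phi(p))$. By (G2), Theorem~\ref{thm:mix} applies to $P$ and $Q$ with $D=G$. We use part (a) for $Y_1$ and part (b) for $Y_2$. The prefix adds at most $4$ to $\ch$, so the resulting vector $y\in Q$ belongs to $Y$, a contradiction.
\end{poc}

If $\mu(S)\ge e^{-G}$, apply the claim to the empty prefix. Otherwise, call $p$ \emph{ripe} if $S$ has density at least $e^{-G}$ in $B(pq)$ for some $q$. Every vector of $S$ has a ripe prefix, obtained by removing its last entry. Let $p$ range over the ripe prefixes that have no ripe proper prefix. The sets $B(p)$ are disjoint and cover $S$, and $S$ has density less than $e^{-G}$ in each of them. The sets $B(\phi(p))$ are also disjoint, so Claim~\ref{cl:box} yields
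\[
\mu(Y)\ge\frac12\sum_p\mu(B(p))\ge\frac12e^G\mu(S).\qedhere
\]
\end{proof}

\section{Kernels of an Anticode}\label{sec:ker}

From now on, $\ell$ exceeds a sufficiently large absolute constant, $n\ge\ell$ is arbitrary, and $\cF\subseteq S_n$ is $\ell$-intersecting. Put $r=\log\ell$. A quantity is \emph{polylogarithmic} if it is at most $(\log\ell)^{O(1)}$, where the implied constant is absolute.

\begin{definition}
Let $j\ge1$ be real. A word $w$ is a \emph{$j$-kernel} of $\cF$ if $|w|\le\ell+j$ and some $\cA\subseteq\cF\cap\cyl w$ satisfies
\[
\delta_w(\cA)\ge e^{-11j}\qquad\text{and}\qquad\delta_v(\cA)\le r^{|v|-|w|}\delta_w(\cA)\quad\text{for all }v\succeq w.
\]
We write $\cU_j$ for the union of the cylinders of all $j$-kernels.
\end{definition}

Let $\sigma$ be uniform in such a family $\cA$. If $v$ is a word of length $h$ that is disjoint from $w$, then $\cyl v\cap\cyl w$ is the disjoint union of the cylinders of the interleavings of $v$ and $w$, and it has density $1/h!$ in $\cyl w$. Similarly, prescribing the rank of one symbol relative to $w$ specifies a word of length $|w|+1$. Hence, for all $a\notin w$ and all $p$,
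\begin{equation}\label{eq:spread}
\Pr[v\preceq\sigma]\le\frac{r^h}{h!},\qquad\Pr[\rk_w(\sigma,a)=p]\le\frac r{|w|+1}.
\end{equation}

\begin{theorem}\label{thm:ker}
Any two $j$-kernels $w,w'$ of $\cF$, not necessarily distinct, satisfy
\[
\lcs(w,w')\ge\ell-\frac j{\log^2\ell}.
\]
In particular, $\lcs(w,w')\ge\ell$ when $j<\log^2\ell$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ker}]
Suppose that $s=\ell-\lcs(w,w')>j/\log^2\ell$, and note that $s\ge1$. Put
\[
D=11j,\qquad M=j+s+D+4,\qquad Z=w\cap w'.
\]
Both $|w\setminus w'|$ and $|w'\setminus w|$ are at most $j+s$. Let $\cA,\cA'$ be the families that witness the two kernels. Let $X,X'\subseteq[N]^n$ be the sets of injective vectors that induce members of $\cA,\cA'$. The integer $N$ will be large in terms of $n$.

We first divide $X$ into pieces. For each $z\in[N]^w$ that increases along $w$, consider the slice of $X$ on which the coordinates of $w$ equal $z$. The average density of these slices tends to $\delta_w(\cA)$ as $N\to\infty$, so it is at least $e^{-D}/2$. As long as the remaining part of a slice has density at least $e^{-D}/40$, apply (G1) to that part and remove the resulting set.

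This partitions all but at most a $1/20$ fraction of $X$ into \emph{pieces}. A piece $P$ is constant on a set of coordinates $J\supseteq w$ with $|J\setminus w|\le D+4$. As a subset of $[N]^{[n]\setminus J}$, it is $e$-global and has density at least $e^{-D}/40$. Divide $X'$ in the same way into pieces $Q$, with fixed sets $J'\supseteq w'$. For any two pieces $P,Q$, put $R=[n]\setminus(J\cup J')$. Then
\begin{equation}\label{eq:split}
[n]\setminus Z=(J'\setminus w)\cup(J\setminus w')\cup R,\qquad|J'\setminus w|\le M,\qquad|J\setminus w'|\le M.
\end{equation}

We shall twice define what it means for $x\in X$ to \emph{suit} a piece $Q$, and symmetrically for $y\in X'$ to suit a piece $P$. Each time, for every fixed piece, a uniform vector will fail to suit it with probability at most $1/10$. Choose $x\in X$ and $y\in X'$ independently and uniformly, and consider the pieces $P,Q$ that contain them. By Markov's inequality, with probability at least $1-\frac2{20}-\frac25>0$ both pieces exist, at least half of $P$ suits $Q$, and at least half of $Q$ suits $P$. By (G2), the suitable parts of $P$ and $Q$ are $6$-global and have density at least $e^{-D-5}$. Thus Theorem~\ref{thm:mix} applies to them.

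\begin{claim}\label{cl:poly}
The number $M$ is polylogarithmic.
\end{claim}

\begin{poc}
Take $\varepsilon=\log^{-3}\ell$, $d=d(\varepsilon)$, and a large admissible $N$. Say that $x$ suits $Q$ if $\ch_{J'\setminus w}(x,y)<10\sqrt{rM}$ for $y\in Q$. This does not depend on the choice of $y$. With $h=\lceil10\sqrt{rM}\rceil$, the first bound in~\eqref{eq:spread} shows that the failure probability is at most
\[
\binom{|J'\setminus w|}h\frac{r^h}{h!}\le\left(\frac{e^2rM}{h^2}\right)^h<\frac1{10}.
\]
Theorem~\ref{thm:mix}(a) gives suitable vectors $x,y$, which induce members of $\cF$. Since $\ch_Z(x,y)=\lcs(w,w')$, it follows from~\eqref{eq:split} that
\[
\ell\le\ch(x,y)\le(\ell-s)+20\sqrt{rM}+d+\varepsilon(D+5).
\]
As $j<s\log^2\ell$, we have $D+5\le M\le17s\log^2\ell$. Therefore
\[
s\le20\sqrt{17s}\,\log^{3/2}\ell+d+\frac{17s}{\log\ell}.
\]
Since $d$ is polylogarithmic, so is $s$, and hence so is $M$.
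\end{poc}

Now take $\varepsilon=1/(D+5)$, $d=d(\varepsilon)$, $L=3M+d$, and a large admissible $N$. By Claim~\ref{cl:poly}, both $d$ and $L$ are polylogarithmic. Moreover, $|w|$ and $|w'|$ differ from $\ell$ by at most $M$. Write $\sigma,\tau$ for the permutations induced by $x,y$. This time, say that $x$ suits $Q$ if
\begin{enumerate}[(1)]
\item the restriction $x_w$ is $d$-regular, and
\item $|\rk_Z(\sigma,a)-\rk_Z(\tau,a)|\ge L$ for all $a\in J'\setminus w$ and $y\in Q$.
\end{enumerate}
The ranks $\rk_Z(\tau,a)$ in (2) are determined by $Q$, because $Z\cup\{a\}\subseteq J'$.

Regularity does not depend on the order of the entries. Hence~\eqref{eq:DKW} and the lower bound on the average slice density show that (1) fails with probability at most $8e^D\exp(-|w|/(50d^2))$. If (2) fails at $a$, then $\rk_w(\sigma,a)$ takes one of at most $2L+M+1$ values determined by $Q$. By~\eqref{eq:spread}, condition (2) therefore fails with probability at most $M(2L+M+1)r/(|w|+1)$. The sum of these two probabilities is less than $1/10$.

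Theorem~\ref{thm:mix}(b) now gives suitable vectors $x,y$ with $\ch_R(x,y)\le d$ and $|x_a-y_a|\ge N/d$ for all $a\in R$. For $a\in R$, regularity gives
\[
\left|\rk_Z(\sigma,a)-\frac{\ell x_a}N\right|\le\frac{|w|}{10d}+2M\le\frac\ell{5d},
\]
and likewise for $\tau$ and $y$. The two ranks of $a$ thus differ by at least $\ell/(2d)\ge L$. By (2), its symmetric counterpart, and~\eqref{eq:split}, the ranks of every symbol outside $Z$ differ by at least $L$. Lemma~\ref{lem:rank} yields
\[
\lcs(\sigma,\tau)\le\max\{\ell-s,\ (\ell+j)-L+2M+d\}<\ell.
\]
This is a contradiction, since $\sigma,\tau\in\cF$.
\end{proof}

\section{The Structure of Large Anticodes}\label{sec:struct}

In this section we localize $\cF$ around two distant kernels. We first show that short kernels cover most of $\cF$, and then that an anticode of at least the conjectured size is close to a cylinder.

\subsection{Localization around two words}

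Part (a) of the next lemma adapts the count in~\cite[Theorem 2]{DD} to cylinders. Part (b) is the refinement that we need when the window is bounded.

\begin{lemma}\label{lem:two}
Let $w,w'$ be words of length at most $m+b$ with $\lcs(w,w')=m$. There are sets $V_i$ of words of length $m+i$, for $0\le i\le2b$, whose cylinders cover every $\sigma$ with $\lcs(\sigma,w)\ge m$ and $\lcs(\sigma,w')\ge m$, and which satisfy the following.
\begin{enumerate}[(a)]
\item The cylinders of the words in $V_i$ have total measure at most $8^b16^i/(i!\,m!)$.
\item For fixed $b$ and $m\to\infty$, all but $O(m^{i-1})$ words of $V_i$ are subsequences of one of $O(1)$ words of length $m+2i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Given $\sigma$, choose common subsequences $a$ of $\sigma,w$ and $a'$ of $\sigma,w'$, each of length $m$. Their shared symbols form a common subsequence $c$ of $w$ and $w'$, of length $m-i$ for some $i\ge0$. Place the word $u=\sigma|_{a\cup a'}$ in $V_i$. Its length is $m+i$, and $i\le2b$ because $|w\cup w'|\le m+2b$.

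Extend $c$ to an inclusion-maximal common subsequence $X$ of $w$ and $w'$. If $X_0$ is a fixed longest common subsequence, then $X$ is determined by $X\setminus X_0$, since it contains exactly those symbols of $X_0$ that are compatible with $X\setminus X_0$. So there are at most $2^b$ choices for $X$. There are then at most $\binom mi\le m^i/i!$ choices for $c$, and at most $2^{b+i}$ choices for each of $a$ and $a'$. Finally, there are at most $4^i$ ways to interleave $a\setminus c$ with $a'\setminus c$, and these data determine $u$. Since $(m+i)!\ge m^im!$, part (a) follows.

For (b), note that there are $O(1)$ choices for $X$, and that each pair $(X,c)$ gives $O(1)$ words. Call a symbol of $X$ \emph{plain} if it has two neighbors in $X$, and these are also its immediate neighbors in both $w$ and $w'$. If $|X|=m$, then all but $O(1)$ symbols of $X$ are plain. After discarding $O(m^{i-1})$ words, we may therefore assume that $|X|=m$, that the $i$ symbols of $X\setminus c$ are plain, and that no two of them are adjacent in $X$.

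For $z\in X\setminus c$, the two neighbors of $z$ belong to $c$. The part of $u$ between them is either empty or equal to $z$. Insert $z$ there whenever it is missing, and call the resulting word $v$. Then $v|_X=X$. Every other symbol of $v$ lies in the same gap of $X$ as it does in $w$ or in $w'$, because the ends of that gap are not plain and so belong to $c$. Hence there are $O(1)$ possibilities for $v$. Only $O(m^{i-1})$ words $u$ arise from these by deleting fewer than $i$ symbols. For all other $u$ we have $|v|=m+2i$.
\end{proof}

\subsection{Covering by short kernels}

\begin{theorem}\label{thm:cover}
There is an absolute constant $j_0\ge16$ such that $\mu(\cF\setminus\cU_j)\le e^{-j}/\ell!$ for all $j\ge j_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We prove the statement for $j\ge\ell\log\ell$, and show that the statement for $2j$ implies the one for $j$. In both cases, suppose that $\cF'=\cF\setminus\cU_j$ has measure greater than $e^{-j}/\ell!$.

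It is enough to find a word $u$ with
\begin{equation}\label{eq:seed}
|u|\le\ell+j/2\qquad\text{and}\qquad\delta_u(\cF')\ge e^{-11j}.
\end{equation}
Indeed, choose $v\succeq u$ to maximize $r^{-|v|}\delta_v(\cF')$. Then $|v|-|u|\le11j/\log r\le j/2$. By maximality, $\cF'\cap\cyl v$ witnesses that $v$ is a $j$-kernel. This is impossible, because $\cF'$ is disjoint from $\cU_j$.

If $j\ge\ell\log\ell$, then $\mu(\cF')\ge e^{-2j}$, and the empty word satisfies~\eqref{eq:seed}.

Now assume the statement for $2j$. In particular, $2j$-kernels exist. Choose two of them, $w$ and $w'$, possibly equal, for which $m=\lcs(w,w')$ is as small as possible. Every $\sigma\in\cU_{2j}$ has a common subsequence of length $m$ with each of $w$ and $w'$. Thus Lemma~\ref{lem:two} covers $\cU_{2j}$, with $b=\ell+2j-m$. By Theorem~\ref{thm:ker}, we have $m\ge\ell-2j/\log^2\ell$. Consequently $b\le3j$ and $1/m!\le e^j/\ell!$, so that
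\[
\frac{8^b}{m!}\le\frac{e^{8j}}{\ell!}.
\]
The cylinders of the cover therefore have total measure at most $e^{16+8j}/\ell!\le e^{9j}/\ell!$.

Consider the words in the cover that are longer than $\ell+j/2$. If $m>\ell+j/4$, their cylinders have total measure at most $e^{16}8^{3j}\ell^{-j/4}/\ell!$. Otherwise they all have $i>j/4$, and the total measure is at most $(e^{8j}/\ell!)\sum_{i>j/4}16^i/i!$. When $j_0$ and $\ell$ are large, both bounds are at most $e^{-2j}/\ell!$.

It follows that the cylinders of the remaining words cover a part of $\cF'$ of measure at least $(e^{-j}-2e^{-2j})/\ell!\ge e^{-2j}/\ell!$. By averaging, one of these words satisfies~\eqref{eq:seed}.
\end{proof}

\subsection{Approximation by a cylinder}

\begin{theorem}\label{thm:approx}
If $\mu(\cF)\ge1/\ell!$, then some word $u$ of length $\ell$ satisfies $\mu(\cF\setminus\cyl u)\le\ell^{-2}/\ell!$.
\end{theorem}

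\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Asymptotic notation in this proof refers to $\ell\to\infty$ and is uniform in $n$. By Theorem~\ref{thm:cover}, we have $\mu(\cF\cap\cU_{j_0})\ge1/(2\,\ell!)$. Choose two $j_0$-kernels whose longest common subsequence has the least possible length $m$. Theorem~\ref{thm:ker} gives $m\ge\ell$. Lemma~\ref{lem:two}(a), with $b=j_0$, gives $\mu(\cU_{j_0})=O(1/m!)$. Hence $m=\ell$.

The exceptional words in Lemma~\ref{lem:two}(b) have cylinders of total measure $O(1/\ell)/\ell!$. So there are $i\le2j_0$ and a word $v$ of length $\ell+2i$ such that the cylinders of the words $v-I$ cover a part of $\cF$ of measure $\Omega(1/\ell!)$. Here $I$ ranges over the $i$-element sets of symbols of $v$, and $v-I$ is obtained by deleting $I$. There are $O(\ell^i)$ such cylinders, each of measure at most $\ell^{-i}/\ell!$. Thus the collection
\[
\mathcal I=\{I:\delta_{v-I}(\cF)\ge1/r\}
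\]
has size $\Omega(\ell^i)$. Put $j=2\log\ell$. For each $I\in\mathcal I$, the word $v-I$ is a $j$-kernel, with witness $\cF\cap\cyl{v-I}$.

\begin{claim}\label{cl:safe}
Every $j$-kernel $w$ satisfies $\lcs(w,v)\ge\ell+i$.
\end{claim}

\begin{poc}
By Theorem~\ref{thm:ker}, we have $\lcs(w,v-I)\ge\ell$ for every $I\in\mathcal I$. This proves the claim for $i=0$, so let $i\ge1$.

Fix one common subsequence of $w$ and $v$ of length $\ell$. It omits at most $j$ symbols of $w$ and exactly $2i$ symbols of $v$. It therefore splits into $O(\log\ell)$ blocks, each of which is contiguous in both $v$ and $w$. Call a symbol of $v$ \emph{safe} if it lies in a block with at least $2i$ symbols of that block on each side of it. Only $O(\log\ell)$ symbols are unsafe, so some $I\in\mathcal I$ consists of safe symbols.

Let $c$ be a common subsequence of $w$ and $v-I$ of length $\ell$, and let $z\in I$. Since $c$ omits only $2i$ symbols of $v$, one of which is $z$, it contains a symbol on each side of $z$ within the block of $z$. It follows that $z$ has the same order relative to every symbol of $c$ in $v$ as in $w$. We may thus add the symbols of $I$ to $c$ one at a time.
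\end{poc}

Let $\cB=\{\sigma:\lcs(\sigma,v)\ge\ell+i\}$. Claim~\ref{cl:safe} gives $\cU_j\subseteq\cB$, so Theorem~\ref{thm:cover} yields
\begin{equation}\label{eq:near}
\mu(\cF\setminus\cB)\le\ell^{-2}/\ell!.
\end{equation}

\textbf{Case 1:} If $i\ge2$, then
\[
\mu(\cB)\le\binom{\ell+2i}i\frac1{(\ell+i)!}\le\frac{1/2+o(1)}{\ell!}.
\]
Together with~\eqref{eq:near}, this contradicts $\mu(\cF)\ge1/\ell!$.

\textbf{Case 2:} Suppose that $i=1$. Exactly $(\ell+1)^2$ orderings of the $\ell+2$ symbols of $v$ are at distance one from $v$. Indeed, there are $(\ell+2)(\ell+1)$ ways to move one symbol, and only the $\ell+1$ adjacent transpositions are counted twice. Thus
\[
\mu(\cB)=\frac{1+(\ell+1)^2}{(\ell+2)!}=\left(1-\frac\ell{(\ell+1)(\ell+2)}\right)\frac1{\ell!},
\]
and~\eqref{eq:near} again gives a contradiction.

\textbf{Case 3:} If $i=0$, then $\cB=\cyl v$, and we take $u=v$.
\end{proof}

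\section{The Diametric Theorem}\label{sec:exact}

It remains to show that adding permutations outside a cylinder forces the removal of many more inside it. The part of $\cF$ outside the cylinder may be arbitrarily small in terms of $\ell$, which is why we need Corollary~\ref{cor:grow}.

\begin{theorem}\label{thm:boot}
Let $u$ be a word of length $\ell$ with $\delta_u(\cF)\ge9/10$. Then
\[
|\cF\setminus\cyl u|\le\frac{10}\ell\,|\cyl u\setminus\cF|.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
We may assume that $n>\ell$. Put $h=1-\delta_u(\cF)\le1/10$. Let $\pi\ne u$ be an ordering of the symbols of $u$, and write $\lcs(\pi,u)=\ell-i$. We shall prove that
\begin{equation}\label{eq:layer}
\delta_\pi(\cF)\le5h\,\ell^{-3i}.
\end{equation}
At most $\ell^{2i}$ orderings $\pi$ have a given value of $i$. Summing~\eqref{eq:layer} thus gives $\sum_{\pi\ne u}\delta_\pi(\cF)\le5h/(\ell-1)\le10h/\ell$, which is the theorem.

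Call the symbols outside $u$ \emph{free}. The \emph{shape} of a permutation is obtained by replacing each symbol of $u$ with a star. Every shape belongs to exactly one member of $\cyl\pi$ and to exactly one member of $\cyl u$. The shape determines the order of the free symbols and their ranks relative to $u$. The shape of an injective vector is that of the permutation it induces.

Let $S\subseteq[N]^n$ consist of the injective vectors that have the shape of a member of $\cF\cap\cyl\pi$. Define $H$ in the same way from $\cyl u\setminus\cF$. In this proof, $o(1)$ refers to $N\to\infty$ through admissible values, with everything else fixed. We have
\[
\mu(S)=\delta_\pi(\cF)-o(1),\qquad\mu(H)\le h.
\]
For $x\in S$ and injective $y$, let $\sigma\in\cF\cap\cyl\pi$ and $\tau\in\cyl u$ have the shapes of $x$ and $y$. If $\lcs(\sigma,\tau)<\ell$, then $y\in H$. Put $G=3i\log\ell$.

\textbf{Case 1: large $i$.} Take $\varepsilon=\log^{-2}\ell$ and $d=d(\varepsilon)$. There is a polylogarithmic $i_0$ such that $d+\varepsilon G+6\sqrt{G+1}+4<i$ whenever $i\ge i_0$. Assume that $i\ge i_0$, and apply Corollary~\ref{cor:grow} to $S$. Since $\lcs(\sigma,\tau)\le\ell-i+\ch(x,y)$, every injective vector in $Y_1$ lies in $H$. Therefore
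\[
\tfrac12\min\{1,e^G\mu(S)\}\le h+o(1).
\]
As $h<1/2$, this proves~\eqref{eq:layer}.

\textbf{Case 2: small $i$.} Assume that $i<i_0$. Take $\varepsilon=1/(20G)$ and $d=d(\varepsilon)$, so that $G$ and $d$ are polylogarithmic. Split $S=S_1\cup S_2$, where $S_1$ consists of the vectors $x$ for which $x_u$ is $d$-regular. Inequality~\eqref{eq:layer} follows from the next two claims.

\begin{claim}
$e^G\mu(S_1)\le4h+o(1)$.
\end{claim}

\begin{poc}
Choose a $d$-regular $z\in[N]^u$ for which the slice of $S$ with $x_u=z$ has density at least $\mu(S_1)$. Apply Corollary~\ref{cor:grow} to this slice to obtain $Y_2\subseteq[N]^{[n]\setminus u}$.

Let $y$ be injective, with $y_u$ being $d$-regular and with its free coordinates in $Y_2$. Take the corresponding $x$ in the slice. By regularity, the ranks of each free symbol in $\sigma$ and $\tau$ differ by at least $\ell/(2d)$. Lemma~\ref{lem:rank} gives
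\[
\lcs(\sigma,\tau)\le\max\left\{\ell-i,\ \ell-\frac\ell{2d}+d+G+5\right\}<\ell,
\]
so $y\in H$. By~\eqref{eq:DKW}, at least half of all vectors in $[N]^u$ are $d$-regular. Hence $\frac14\min\{1,e^G\mu(S_1)\}\le h+o(1)$, and the claim follows from $h<1/4$.
\end{poc}

\begin{claim}
$e^G\mu(S_2)\le h+o(1)$.
\end{claim}

\begin{poc}
Let $S'$ consist of the vectors obtained from members of $S_2$ by changing at most $\lceil\ell/10\rceil$ coordinates in $u$. Fix all free coordinates. By~\eqref{eq:DKW}, the resulting slice of $S_2$ has density $\zeta\le e^{-10G}$ in $[N]^u$. Divide $u$ into ten groups of size at most $\lceil\ell/10\rceil$, and consider the ten projections of the slice that each forget one group. By the Loomis--Whitney inequality~\cite{LW}, the product of their densities is at least $\zeta^9$. One of them thus has density at least $\zeta^{9/10}\ge e^G\zeta$. Averaging over the free coordinates, we obtain $\mu(S')\ge e^G\mu(S_2)$.

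Put $q=\lfloor\ell/4\rfloor$. Write a shape as $s_1*s_2*s_3*s_4$, where the displayed stars are the $q$-th, the $2q$-th and the $3q$-th. Define
\[
\Phi(s_1*s_2*s_3*s_4)=\rev(s_3)*\rev(s_4)*\rev(s_1)*\rev(s_2),
\]
where $\rev$ denotes reversal. Each block contains a fixed number of stars, so $\Phi$ is a bijection on shapes. It changes the rank of every free symbol by at least $q-3$. Moreover, the orders of the free symbols before and after applying $\Phi$ have no common subsequence longer than $4$.

Let $x'\in S'$ be injective and arise from $x\in S_2$. Let $\sigma\in\cF\cap\cyl\pi$ have the shape of $x$, and let $\tau\in\cyl u$ have the image under $\Phi$ of the shape of $x'$. The ranks of each free symbol in $\sigma$ and $\tau$ differ by at least $q-3-\lceil\ell/10\rceil\ge\ell/8$. By Lemma~\ref{lem:rank}, we have $\lcs(\sigma,\tau)<\ell$, and so $\tau\notin\cF$. Since $\Phi$ is a bijection, the shapes of the injective vectors in $S'$ form at most an $h$ fraction of all shapes. Thus $\mu(S')\le h+o(1)$.
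\end{poc}

Adding the two bounds and letting $N\to\infty$ completes Case 2.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $\ell_0$ such that the following holds for all $n$ and $k\ge0$ with $n-k\ge\ell_0$. If $\cF\subseteq S_n$ has Ulam diameter at most $k$, then
\[
|\cF|\le\frac{n!}{(n-k)!}.
\]
Equality holds if and only if $\cF=\cyl u$ for a word $u$ of length $n-k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=n-k$. Cylinders of words of length $\ell$ attain the bound. Conversely, suppose that $|\cF|\ge n!/\ell!$, and take $u$ from Theorem~\ref{thm:approx}. Since $|\cF|\ge|\cyl u|$, we have
\[
|\cyl u\setminus\cF|\le|\cF\setminus\cyl u|\le\ell^{-2}|\cyl u|.
\]
Theorem~\ref{thm:boot} therefore applies, and it gives
\[
|\cyl u\setminus\cF|\le|\cF\setminus\cyl u|\le\frac{10}\ell\,|\cyl u\setminus\cF|.
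\]
Both differences must be empty, so $\cF=\cyl u$.
\end{proof}

\begin{cor}\label{cor:const}
There is an absolute constant $C$ such that $f_k(n)\le C\,n!/(n-k)!$ for all $0\le k\le n$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Take $C=\ell_0!$. Use Theorem~\ref{thm:main} when $n-k\ge\ell_0$, and the bound $f_k(n)\le n!$ otherwise.
\end{proof}

\section{Conclusion}\label{sec:con}

We determined the optimal anticodes of diameter $k$ in $S_n$ under the Ulam metric whenever $n-k$ exceeds an absolute constant. In the language of reconstruction, $n!/(n-k)!+1$ is then the least number of distinct reads that always includes two at distance greater than $k$.

Two questions remain. The first is Conjecture~\ref{conj} for $3\le n-k<\ell_0$. Our coupling uses a number of decreasing matchings that must be small compared with $n-k$, so a case such as $n-k=3$ seems to need a different idea. The second is to find the largest anticode that is not contained in a cylinder of a word of length $n-k$. Case 2 in the proof of Theorem~\ref{thm:approx} shows that, for $k\ge2$, such an anticode can be within a factor $1-O(1/(n-k))$ of the optimum.

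\end{document}
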